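\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Claim}[Thm]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Extinction order and survivor in stochastic Lotka-Volterra networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which species dies out first, and which one survives, in a large stochastic Lotka-Volterra network with any number of species. For three species, the ``law of the weakest'' predicts that the first to go is the least abundant one at equilibrium. We show that the general problem is controlled by a piecewise linear flow, the fictitious play dynamics of the underlying zero-sum game. This flow singles out some species, which we call traps. With probability tending to one, the first species to die is no more abundant at equilibrium than the most abundant trap. When the least abundant species is the only trap at every stage, the survivor is asymptotically deterministic and is given by an elimination rule. This settles rock-paper-scissors-lizard-Spock for almost all rates, as well as an explicit open set of networks with any odd number of species. A five-species example shows that the condition on traps cannot be removed. The proof rests on an exact Liouville formula and needs neither integrability nor ergodicity of the deterministic dynamics.
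\end{abstract}

\section{Introduction}
Particle systems in which individuals of several species convert one another when they meet are the basic stochastic model of zero-sum competition. They are known as conservative Lotka-Volterra (LV) networks, random collision models or generalised rock-paper-scissors games. They are used in ecology \cite{BRSF09,FA01}, in evolutionary game theory \cite{AL84,KKWF13} and in the kinetics of driven bosonic gases \cite{KWKF15}. Without mutations, a species that has died out never returns. The species thus disappear one after the other, and one wants to know in which order, and which one remains.

When the population size $N$ is large, the deterministic LV equations give only part of the answer. They eliminate the species outside the support of the optimal strategy of the underlying game, and they let the others coexist for ever \cite{AL84,KKWF13,KWKF15}. All further extinctions are caused by fluctuations, accumulated over a number of oscillations of order $N$. With three species the oscillations are periodic and can be averaged out, see \cite{DF12,RMF06} in the physics literature. Barr\'e, Fernandez and Panel \cite{BFP22} made this averaging rigorous for equal rates. For unequal rates, Berr, Reichenbach, Schottenloher and Frey \cite{BRSF09} found a zero-one law by simulations and scaling arguments: the species with the smallest predation rate survives with probability tending to one (see also \cite{FA01}). Equivalently, the first species to die is the least abundant one at equilibrium. The identity of the survivor and the passage to more than three species are both raised as open directions in \cite{BFP22}. The second one meets a serious obstacle. With five coexisting species the flow already has two degrees of freedom and need not be integrable \cite{DFO98}, so that no explicit averaged process is available. The works on the survivors of larger networks that we know of are numerical or heuristic \cite{CDPZ10,KKWF13}, or deal with equal rates \cite{I73,I79}.

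In this paper we treat networks of any size, without averaging. Measure the rarity of a species by its {\sl depth}, namely minus the logarithm of its frequency. At large depths, the rescaled LV flow converges to a piecewise linear flow on the boundary of a simplex, which is Brown's fictitious play \cite{B51} in continuous time. The vertex $i$ of this simplex represents the states where species $i$ alone is rare. We call $i$ a {\sl trap} if, along an orbit through this vertex, no species ever gets deeper than $i$ is at the vertex. The least abundant species is always a trap. Our main result (Theorem \ref{MAINRES}) states that, in every network with a coexistence equilibrium, the first species to die is no more abundant than the most abundant trap. A question about a very long stochastic evolution in a possibly chaotic flow is thus reduced to the inspection of the orbits of finitely many points.

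When there is only one trap, the theorem also shows that the other species are still numerous at the first extinction, so that it can be iterated. The survivor is then given by the following rule (Theorem \ref{SURVIVOR}): {\sl keep the support of the optimal strategy, delete its least abundant species, and start again.} We verify the condition on traps for almost all rates in the five-species game rock-paper-scissors-lizard-Spock, and on an explicit open set of networks with any odd number of species (Corollary \ref{EXAMPLES}). Some condition is needed: in a suitable five-species network, the first to die is, with probability as close to one as we wish, one of the {\sl most} abundant species (Proposition \ref{COUNTER}).

The proof follows the displacements that the noise imposes on the depths, once the deterministic motion has been subtracted. An exact Liouville formula shows that when the sum of these displacements has reached the value $B$, the time left before an extinction is at most about $e^{-B}$. In such a short time, only the species of depth at least $B$ feel the noise. Together with the conservation law of the flow, this forces the noise to act on less and less abundant species, unless the process settles near a vertex. It can only do so at a trap. The relation between replicator equations and fictitious play is known \cite{HSV09}, and the resulting piecewise linear Hamiltonian flows are studied in \cite{ADP20,OvS11}. Piecewise linear limits on logarithmic scales are also familiar in population dynamics \cite{CMT21,DM11}. To our knowledge, their use for the present problem and the estimate on the remaining time are new.

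We do not obtain the survivor of every network. There are networks with several traps, and we do not know whether the law of the weakest holds for almost all of them. For nearest-neighbour cycles with unequal rates and five species or more, Theorem \ref{MAINRES} applies as soon as there is a coexistence equilibrium, but we have not determined the traps.

\section{Definitions and preliminary considerations}
\subsection{The stochastic particle system}
The species are labelled by $[d]=\{1,\dots,d\}$. Let $S$ be the simplex of probability vectors on $[d]$, with vertices $e_1,\dots,e_d$, and let
\[
S_N=\Big\{n\in\N^d : \sum_jn_j=N\Big\},\qquad S_N^+=\{n\in S_N : n_j\geq 1\ \text{for all}\ j\}.
\]
Given rates $r_{ij}\geq 0$ with $r_{ii}=0$, we consider the Markov process $n(t)$ on $S_N$ with generator
\[
L_Nf(n)=\sum_{i,j}r_{ij}n_in_j\big(f(n-e_i+e_j)-f(n)\big),
\]
and we write $x=n/N$. For $d=3$, with $r_{12}=r_{23}=r_{31}=1$ and the other rates equal to zero, this is the system of \cite{BFP22} with no intrinsic rate ($a=0$). We always assume that the graph with edges $\{i,j\}$ such that $r_{ij}+r_{ji}>0$ is connected. We set
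\[
A_{ji}=r_{ij}-r_{ji}\quad\text{and}\quad \bar r=\sum_{i,j}r_{ij}.
\]
The matrix $A$ is antisymmetric, and we say that $j$ {\sl eats} $i$ if $A_{ji}>0$. For a process started in $S_N^+$, let $T_N$ be the first time at which a species is absent, and let $\iota_N$ be this species. Repeating one reaction always empties a species, so $T_N$ has finite mean.

The rates are fixed and $N\to\infty$. The abbreviation w.h.p.\ means ``with probability tending to one''. We write $n_j=N^{1-o(1)}$ when $\log n_j/\log N\to 1$ in probability. Statements that assume this of $n(0)$ need only be proved for deterministic initial conditions. Indeed, one can choose $\epsilon_N\to 0$ such that $n_j(0)\geq N^{1-\epsilon_N}$ w.h.p., and then consider the worst such initial condition for each $N$.

\subsection{The deterministic dynamics on short time scales}
On times of order $1/N$, the frequencies are close to a solution of the LV equations
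\begin{equation}
\dot x_j=x_j(Ax)_j,\quad j\in [d].
\label{LV}
\end{equation}
Given a non-empty set $U\subset [d]$, an {\sl optimal strategy} of $U$ is a vector $q\in S$, supported in $U$, such that $(Aq)_j\leq 0$ for all $j\in U$. It exists by the minimax theorem. Let $A_U$ be the principal submatrix indexed by $U$. We call $A$ {\sl non-degenerate} if $A_U$ is invertible whenever $|U|$ is even, that is, if none of the Pfaffians $\Pf(A_U)$ vanishes. This holds for almost all rates. The following facts are classical, see e.g.\ \cite{KWKF15,LLL97}.

\begin{Lem}
If $A$ is non-degenerate, every $U$ has a unique optimal strategy $q$. Its support $\core(U)$, called the {\rm core} of $U$, has odd cardinality. The vector $q$ spans the kernel of $A_{\core(U)}$, and $(Aq)_j<0$ for $j\in U\setminus\core(U)$. The map $U\mapsto\core(U)$ only depends on the signs of the principal Pfaffians of $A$.
\label{CORE}
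\end{Lem}

\noindent
{\sl Proof:} Let $q$ be optimal with support $C$. Since $q\cdot Aq=0$, we have $A_Cq=0$, so $|C|$ is odd. The kernel of $A_C$ is a line, because deleting one index gives an invertible matrix. If $(Aq)_j=0$ for some $j\in U\setminus C$, then $A_{C\cup\{j\}}$ is singular, which is excluded. If $q'$ is also optimal, then $0\geq q'\cdot Aq=-q\cdot Aq'\geq 0$, so $q'$ is supported in $C$. By symmetry the two supports coincide, and $q'=q$.

Finally, for any set $C=\{c_1<\dots<c_k\}$ of odd cardinality, let $v_{c_l}=(-1)^l\Pf(A_{C\setminus\{c_l\}})$ and $v_j=0$ outside $C$. The expansion formula for Pfaffians gives $(Av)_j=0$ on $C$, and $(Av)_j=\pm\Pf(A_{C\cup\{j\}})$ outside $C$, with a sign that only depends on $C$ and $j$. The signs of these Pfaffians therefore decide whether $C=\core(U)$. \hfill $\Box$
\medskip

In the particle system, the species outside the core disappear almost at once. The next statement is proved in Appendix \ref{A-SELECTION}.

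\begin{Pro}
Assume that $A$ is non-degenerate and that $n_j(0)=N^{1-o(1)}$ for all $j\in\core([d])$. Then w.h.p.\ the species alive at time $(\log N)^2/N$ are exactly those of $\core([d])$, and each of them has $N^{1-o(1)}$ individuals at that time.
\label{SELECTION}
\end{Pro}

\subsection{The deterministic dynamics near the boundary: traps}
In this subsection $A$ may be degenerate. We assume that there is a {\sl coexistence equilibrium}, namely a vector $p\in\text{Int}(S)$ such that $Ap=0$, and we fix one. We call $p_j$ the {\sl abundance} of $j$, and we let $p_{\min}=\min_jp_j$. In terms of the depths $y_j=-\log x_j$, equation \eqref{LV} reads $\dot y=-Ax$. It conserves the {\sl energy}
\[
H=\sum_jp_jy_j.
\]
When $H$ is large, only the species whose depth is small compared with $H$ contribute to $Ax$. We therefore define an {\sl orbit} to be a Lipschitz map $y:\R\to[0,\infty)^d$ such that, for almost every $s$,
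\begin{equation}
\dot y(s)=-Ax(s)\quad\text{for some}\ x(s)\in S\ \text{supported in}\ \{j : y_j(s)=0\}.
\label{FP}
\end{equation}
This is fictitious play: $-y_j$ is the cumulated payoff of the strategy $j$, and only the best strategies are played. Orbits conserve $H$. Those with $H=1$ live on the boundary of a simplex, with vertices $e_i/p_i$.

We say that $i$ is a {\bf trap} if there is an orbit such that
\[
y(0)=\frac{e_i}{p_i}\quad\text{and}\quad y_j(s)\leq\frac1{p_i}\quad\text{for all}\ j\in[d],\ s\in\R,
\]
and we set
\[
p_\ast=\max\{p_i : i\ \text{is a trap}\}.
\]
To compare the particle system with orbits, we use approximate solutions. Given $\gamma,E>0$, a {\sl $\gamma$-path of energy $E$} is a measurable map $x:[-E/\gamma,E/\gamma]\to\text{Int}(S)$ whose depths satisfy $p\cdot y(0)=E$ and
\[
\Big|y_j(s)-y_j(0)+\int_0^s(Ax(s'))_jds'\Big|\leq\gamma E\quad\text{for all}\ j,s.
\]

\begin{Lem}
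(i) Let $x^k$ be $\gamma_k$-paths of energies $E_k$, where $\gamma_k\to 0$ and $E_k\to\infty$. Then a subsequence of the maps $s\mapsto y^k(E_ks)/E_k$ converges locally uniformly to an orbit.

\noindent
(ii) If $i$ is not a trap, the following holds for all sufficiently small $\gamma>0$. Every $\gamma$-path of energy $E\geq 1/\gamma$ such that $p_iy_i(0)\geq(1-\gamma)E$ satisfies $y_j(s)>(1+\gamma)E/p_i$ for some $j$ and $s$.
\label{ESCAPE}
\end{Lem}

\noindent
{\sl Proof:} Along a subsequence, $y^k(0)/E_k$ converges to some $y(0)$, and $x^k(E_k\,\cdot)$ converges weakly-$\ast$ on compact intervals to some $S$-valued map $x$. The rescaled depths then converge locally uniformly to $y(s)=y(0)-\int_0^sAx$, which is non-negative. On a compact interval where $y_j>0$, the functions $x_j^k(E_k\,\cdot)=\exp(-y^k_j(E_k\,\cdot))$ tend to zero uniformly. Hence $x_j=0$ almost everywhere on $\{y_j>0\}$, which proves (i). If (ii) failed along a sequence $\gamma_k\to 0$, then (i) would provide an orbit through $e_i/p_i$ with all coordinates bounded by $1/p_i$. \hfill $\Box$
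\medskip

Applied to solutions of \eqref{LV} with $x_i(0)=e^{-k}$ and equal remaining coordinates, statement (i) shows that every vertex lies on an orbit. Along this orbit we have $y_j\leq 1/p_j$. Hence every least abundant species is a trap, and $p_\ast$ is well defined.

\subsection{Computation of the traps}
We now assume that $A$ is non-degenerate and that $\core([d])=[d]$, with $d\geq 3$. Orbits are then computed by solving smaller games. Given $i$, let
\[
\Delta(i)=[d]\setminus\big(\{i\}\cup\core([d]\setminus\{i\})\big)
\]
be the set of species {\sl displaced} by the removal of $i$. By parity, it is not empty.

\begin{Lem}
(i) Let $y$ be an orbit, let $U=\{j : y_j(s_0)=0\}$ and let $q$ be the optimal strategy of $U$. Then $\dot y=-Aq$ from time $s_0$ until a coordinate outside $U$ vanishes.

\noindent
(ii) If $\sum_{j\in\Delta(i)}p_j<p_i$, then $i$ is not a trap.

\noindent
(iii) If $\Delta(i)=\{j\}$, then every orbit through $e_i/p_i$ goes straight to $e_j/p_j$, and $\Delta(j)\neq\{i\}$.
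\label{PIVOT}
\end{Lem}

\noindent
{\sl Proof:} During the time interval in (i), $x$ is supported in $U$, so $\frac{d}{ds}\,q\cdot y=x\cdot Aq\leq 0$. Since $q\cdot y$ is non-negative and vanishes at $s_0$, it stays equal to zero. By Lemma \ref{CORE}, $x$ is then supported in $\core(U)$. Moreover the depths of the species in $\core(U)$ stay equal to zero, so $A_{\core(U)}x=0$ and $x=q$.

Now take $U=[d]\setminus\{i\}$ and $g=Aq$. We have $g_j<0$ on $\Delta(i)$ and $g_j=0$ on $\core(U)$. Since $p\cdot g=0$, we get
\[
p_ig_i=\sum_{j\in\Delta(i)}p_j|g_j|>0.
\]
The first leg of the orbit from $e_i/p_i$ therefore ends at the point with coordinates $|g_j|/(p_ig_i)$ for $j\in\Delta(i)$, and zero otherwise. This gives (ii) and the first part of (iii). If $\Delta(i)=\{j\}$ and $\Delta(j)=\{i\}$, then $q$ is also the optimal strategy of $[d]\setminus\{j\}$, and this contradicts $g_i>0$. \hfill $\Box$
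\medskip

We call the network {\sl circular} if $\Delta(i)=\{\pi(i)\}$ for all $i$, where $\pi$ is a cyclic permutation of $[d]$. All vertices then lie on one periodic orbit. Hence {\sl the traps of a circular network are exactly its least abundant species.}

For $d=2m+1$, let $I$ be the matrix of Itoh's random collision model \cite{I73}, in which each species eats the $m$ preceding ones:
\[
I_{i+k,i}=1=-I_{i,i+k}\quad\text{for}\ 1\leq k\leq m,\ \text{with indices modulo}\ d.
\]
Every principal Pfaffian of $I$ is a sum of an odd number of terms $\pm1$, so $I$ is non-degenerate. We say that $A$ is of {\sl Itoh type} if, up to relabelling, its principal Pfaffians have the same signs as those of $I$. These matrices form an open set. It contains the matrices $(I_{ji}/(w_iw_j))$ for all $w\in\text{Int}(S)$, whose equilibrium is $w$.

\begin{Pro}
A non-degenerate network with $\core([d])=[d]$ is circular in each of the following cases:

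(a) $d=3$;

(b) $d=5$ and every species eats exactly two others (rock-paper-scissors-lizard-Spock);

(c) $A$ is of Itoh type.

\noindent
In all three cases, and for every $i$, the core of $[d]\setminus\{i\}$ either is a single species or carries a network that falls again under one of these cases.
\label{CIRCULAR}
\end{Pro}

\noindent
{\sl Proof:} (a) Each $\Delta(i)$ is a singleton $\{\pi(i)\}$, and $\pi(\pi(i))\neq i$ by Lemma \ref{PIVOT}. So $\pi$ is a $3$-cycle.

(b) Up to relabelling, $i$ eats $i-1$ and $i-2$ modulo $5$. No species eats three others, so the core of four species is never a singleton. It thus has three elements, and $\Delta(i)=\{\pi(i)\}$. These three species have a coexistence equilibrium, so none of them eats the other two. This excludes three consecutive labels, hence $\pi(i)=i\pm2$. Since $\pi(\pi(i))\neq i$, the sign is the same for all $i$, and $\pi$ is a $5$-cycle.

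(c) By Lemma \ref{CORE}, we may assume that $A=I$. We have $I_{ji}+I_{j,i+m}=0$ for all $j\notin\{i,i+m\}$. Let $q$ be uniform on the complement of $\{i,i+m\}$. As the rows of $I$ sum to zero, $Iq$ vanishes on this complement, and $(Iq)_{i+m}=-1/(d-2)$. Hence $\pi(i)=i+m$, which is cyclic because $m$ and $2m+1$ are coprime. Each remaining species has lost exactly one prey and one predator. The remaining network, with the induced cyclic order, is therefore Itoh's network on $2m-1$ species. \hfill $\Box$

\section{Main results: First extinction and survivor}
Our main result holds for every connected network with a coexistence equilibrium.

\begin{Thm}
Let $p\in\text{\rm Int}(S)$ satisfy $Ap=0$, and assume that $n_j(0)=N^{1-o(1)}$ for all $j$. Then, for every $\epsilon>0$, we have w.h.p.
\[
p_{\iota_N}\leq p_\ast\quad\text{and}\quad \sum_{j\neq\iota_N}p_j\log\frac{N}{n_j(T_N)}\leq(p_\ast-p_{\iota_N}+\epsilon)\log N.
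\]
In particular, if $p_\ast=p_{\min}$, then w.h.p.\ the first species to die is a least abundant one, and all other species have $N^{1-o(1)}$ individuals when it dies.
\label{MAINRES}
\end{Thm}

\noindent
When $p$ is uniform, the condition $p_\ast=p_{\min}$ is automatic. For instance, in the cycle with equal rates and any number of states, only one species is rare at the first extinction.

For a non-degenerate matrix, the {\sl elimination rule} is defined as follows. Start with $U_0=[d]$. Given $U_k$, let $C_k=\core(U_k)$. If $C_k$ is a single species, stop and select it. Otherwise, let $i_k$ be the least abundant species in the optimal strategy of $U_k$, and let $U_{k+1}=C_k\setminus\{i_k\}$. Ties only occur on a set of rates of measure zero, since they impose a non-trivial equation between Pfaffians.

\begin{Thm}
Assume that $A$ is non-degenerate and that $n_j(0)=N^{1-o(1)}$ for all $j$. Assume also that, at every step of the elimination rule, $i_k$ is the only trap of the network restricted to $C_k$. Then w.h.p.\ the set of living species passes successively through $C_0,U_1,C_1,U_2,\dots$, and the survivor is the species selected by the rule.
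\label{SURVIVOR}
\end{Thm}

\noindent
{\sl Proof:} Proposition \ref{SELECTION}, applied to the network $U_k$, leads w.h.p.\ to the set $C_k$, with populations $N^{1-o(1)}$. If $|C_k|>1$, Theorem \ref{MAINRES}, applied to the network $C_k$, then leads w.h.p.\ to the set $U_{k+1}$, again with populations $N^{1-o(1)}$. We conclude with the strong Markov property, used at most $d$ times. \hfill $\Box$
\medskip

Together with Proposition \ref{CIRCULAR}, this gives the following statement.

\begin{Cor}
Assume that $A$ is non-degenerate, that the elimination rule meets no tie, and that $n_j(0)=N^{1-o(1)}$ for all $j$. The rule gives the survivor w.h.p.\ whenever the network restricted to $\core([d])$ falls under one of the cases (a), (b), (c). In particular, it does so for almost all rates of rock-paper-scissors-lizard-Spock, and for almost all networks of Itoh type, of any size.
\label{EXAMPLES}
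\end{Cor}

\noindent
(The core of a rock-paper-scissors-lizard-Spock network has three or five species, so it falls under (a) or (b).) With three species, the rule selects the prey of the least abundant species, which is the weakest predator, as predicted in \cite{BRSF09}. For the rates $r_{i,i+k}=1/(w_iw_{i+k})$, $1\leq k\leq m$, on $2m+1$ species, it reads as follows: delete the species with the smallest $w_i$ together with the one located $m$ steps further, close up the circle, and repeat with $m-1$ in place of $m$.

The traps cannot be ignored in Theorem \ref{MAINRES}. The following example is analysed in Appendix \ref{A-COUNTER}.

\begin{Pro}
Let $d=5$ and $\lambda>0$, and let the non-zero rates be
\[
r_{12}=9,\qquad r_{2j}=1\ \text{and}\ r_{j1}=2\ \text{for}\ j=3,4,5,\qquad r_{34}=r_{45}=r_{53}=\lambda.
\]
This network is non-degenerate, with equilibrium $p=\frac1{12}(1,2,3,3,3)$. If $x(0)$ converges to a point of $\text{\rm Int}(S)$, then
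\[
\lim_{\lambda\to\infty}\liminf_{N\to\infty}\Prob(\iota_N\in\{3,4,5\})=1.
\]
\label{COUNTER}
\end{Pro}

It remains to prove Theorem \ref{MAINRES}. We first attach a clock to each species, then bound the remaining time in terms of these clocks, and finally determine which clocks can run.

\subsection{The clocks of the species}
Let $\ell(k)=\log(N/k)$ for $k\geq 1$ and, by convention, $\ell(0)=\log N+2$. The depth of species $j$ is $y_j(t)=\ell(n_j(t))$. Up to the extinction time of $j$, we define its displacement due to the noise by
\[
Y_j(t)=y_j(t)-y_j(0)+\int_0^t(An(s))_jds.
\]

\begin{Lem}
We have $Y_j=B_j+M_j$, where $M_j$ is a martingale, $B_j(t)=\int_0^tb_j(n(s))ds$, and
\begin{equation}
\frac{|(An)_j|}{6N}e^{y_j}\leq b_j\leq\bar re^{y_j},\qquad \langle M_j\rangle\leq 24B_j.
\label{CLOCK}
\end{equation}
\end{Lem}

\noindent
{\sl Proof:} The population $n_j$ increases at rate $n_j\alpha_j$ and decreases at rate $n_j\beta_j$, where $\alpha_j=\sum_ir_{ij}n_i$ and $\beta_j=\sum_ir_{ji}n_i$. Since $(An)_j=\alpha_j-\beta_j$, the drift of $Y_j$ at $n_j=k\geq 1$ is
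\[
b_j=\alpha_j\big(1-k\log(1+\tfrac1k)\big)+\beta_j\big(k(\ell(k-1)-\ell(k))-1\big).
\]
The coefficients of $\alpha_j$ and $\beta_j$ both lie in $[\frac1{6k},\frac1k]$. The jumps of $y_j$ are at most $2/k$ in size, so $\frac{d}{dt}\langle M_j\rangle\leq 4(\alpha_j+\beta_j)/k\leq 24b_j$. Finally, $|(An)_j|\leq\alpha_j+\beta_j\leq\bar rN$. \hfill $\Box$
\medskip

We call the continuous non-decreasing process $B_j$ the {\sl clock} of $j$. A first consequence is that the energy cannot grow quickly. Let $q\in S$ satisfy $Aq\leq 0$ in every coordinate, and let $H_q=\sum_jq_jy_j$. Antisymmetry gives
\begin{equation}
H_q(t)=H_q(0)+\sum_jq_jY_j(t)+\int_0^tn(s)\cdot Aq\,ds,
\label{ENERGY}
\end{equation}
where the sums run over the support of $q$. The last term is non-positive, and it vanishes for $q=p$.

\begin{Lem}
Let $n(0)$ be deterministic with $H_q(0)=o(\log N)$, and let
\[
\sigma=\inf\{t : H_q(t)>H_q(0)+1\},\qquad \delta=\exp\Big(-\frac{H_q(0)+1}{\min\{q_j : q_j>0\}}\Big)=N^{-o(1)}.
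\]
For $N$ large, we have $x_j(t)\geq\delta$ whenever $t<\sigma$ and $q_j>0$. Moreover $\Prob(\sigma\leq t)\leq 96\,\bar rt/\delta$ for all $t$.
\label{SHORT}
\end{Lem}

\noindent
{\sl Proof:} The first assertion follows from $q_jy_j\leq H_q$. It gives $B_j(t\wedge\sigma)\leq\bar rt/\delta$, which we may assume to be at most $\frac12$. By \eqref{ENERGY}, the event $\sigma\leq t$ then implies $\sum_jq_jM_j(t\wedge\sigma)>\frac12$. This sum has second moment at most $24\bar rt/\delta$. \hfill $\Box$

\subsection{A Liouville formula and the remaining time}
Consider on $S_N^+$ the discrete counterpart of the Lebesgue measure in the depth variables,
\[
\mu(n)=\frac{N}{n_1\cdots n_d}=\sum_i\prod_{j\neq i}\frac1{n_j}.
\]
The second expression shows that $\mu(S_N^+)\leq d(1+\log N)^{d-1}$. Let $Y=\sum_jY_j$. The key estimate is the following.

\begin{Pro}
If the law $\nu$ of $n(0)$ is supported in $S_N^+$ and satisfies $\nu\leq K\mu$, then
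\[
\E\int_0^{T_N}e^{Y(t)}dt\leq\frac{K}{\bar r}\,\mu(S_N^+).
\]
\label{LIOUVILLE}
\end{Pro}

\noindent
{\sl Proof:} Let $V(n)=\sum_j(An)_j=\sum_{i,j}r_{ij}(n_i-n_j)$. For $t<T_N$, we have
\[
e^{Y(t)}=\frac{\mu(n(t))}{\mu(n(0))}\exp\int_0^tV(n(s))ds.
\]
Let $Q$ be the generator of the process killed at $T_N$, regarded as a matrix indexed by $S_N^+$, and regard $V$ as a diagonal matrix. The sum of the entries in column $n$ of $Q+V$ is
\[
\sum_{i,j}r_{ij}\big((n_i+1)(n_j-1)-n_in_j+n_i-n_j\big)=-\bar r.
\]
This also holds next to the boundary, because the first product vanishes exactly when $n+e_i-e_j\notin S_N^+$. Every column of $e^{t(Q+V)}$ therefore sums to $e^{-\bar rt}$. By the Feynman-Kac formula,
\[
\E\big(e^{Y(t)};\,t<T_N\big)=\sum_{n',n}\frac{\nu(n')}{\mu(n')}\,e^{t(Q+V)}(n',n)\,\mu(n)\leq Ke^{-\bar rt}\mu(S_N^+).
\]
It remains to integrate over $t$. \hfill $\Box$
\medskip

When $V=0$, the column identity is dual to the exponential decay of the mean of $n_1\cdots n_d$, which is classical for equal rates \cite{I73,I79}. For a deterministic initial condition, the constant $K$ is of order $N^{d-1}$, which is too large. However, the noise spreads the law in a short time, whatever the fast motion. The next statement is proved in Appendix \ref{A-SMOOTH}.

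\begin{Lem}
Let $n(0)$ be deterministic with $H(0)=o(\log N)$. There are times $t_N$ and events $G_N$, which depend on the process up to time $t_N$ and have probability tending to one, with the following properties. On $G_N$, we have $H\leq H(0)+1$ during $[0,t_N]$. Given $G_N$, the law of $n(t_N)$ is at most $K_N\mu$, where $K_N=N^{o(1)}$.
\label{SMOOTH}
\end{Lem}

We restart the process at time $t_N$. From now on, we may thus assume that the initial law is at most $K_N\mu$, and that $H(0)=o(\log N)$ uniformly on its support.

Write $\Lambda=\log N$ and $h=p_\ast+\epsilon$. Decreasing $\epsilon$ if necessary, we assume that $h<p_i$ for every $i$ such that $p_i>p_\ast$. Let
\[
\tau=T_N\wedge\inf\{t : H(t)>h\Lambda\},\qquad B=\sum_jB_j,\qquad \widehat H=\sum_jp_jB_j.
\]
We are going to show that
\begin{equation}
H(\tau)\leq h\Lambda\quad\text{w.h.p.}
\label{GOAL}
\end{equation}
On this event $\tau=T_N$. Since $y_{\iota_N}(T_N)>\Lambda$, both inequalities of Theorem \ref{MAINRES} follow.

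The jumps of $H$ are at most $2$, so $H(\tau)\leq h\Lambda+2$. By \eqref{ENERGY} and optional stopping, $\E\widehat H(\tau)\leq h\Lambda+2$, and hence $\E B(\tau)=O(\Lambda)$. By \eqref{CLOCK} and Doob's inequality, $\E\sup_{t\leq\tau}M_j(t)^2=O(\Lambda)$. In particular, $|Y-B|\leq\Lambda^{2/3}$ on $[0,\tau]$ w.h.p. Proposition \ref{LIOUVILLE} and Markov's inequality now provide a deterministic sequence $\eta=\eta_N\to 0$ such that w.h.p.
\begin{equation}
H(0)+\max_j\sup_{t\leq\tau}|M_j(t)|\leq\eta\Lambda,\qquad B(\tau)\leq\Lambda^2,\qquad \int_0^\tau e^{B(t)}dt\leq N^\eta.
\label{GOOD}
\end{equation}
The first bound implies $|H-\widehat H|\leq\eta\Lambda$ on $[0,\tau]$. The last one is the announced estimate on the remaining time.

\subsection{Identification of the running clocks, end of the proof of Theorem \ref{MAINRES}}
The rest of the argument is deterministic. We fix a trajectory that satisfies \eqref{GOOD}, and all the terms $o(1)$ below are uniform over such trajectories. We first show that the clock of a species only runs when its depth is at least about $B$.

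\begin{Claim}
For every $\theta>0$ and every $j$, we have
\[
\int_0^\tau b_j\one_{\{y_j\leq B-\theta\Lambda\}}dt=o(1).
\]
Consequently, $B(\tau)\leq(1+\theta)\Lambda+o(1)$.
\label{DEEP}
\end{Claim}

\noindent
{\sl Proof:} By \eqref{CLOCK} and \eqref{GOOD}, the integral is at most $\bar rN^{-\theta}\int_0^\tau e^Bdt\leq\bar rN^{\eta-\theta}$. Before $\tau$ we have $y_j\leq\Lambda$. Once $B\geq(1+\theta)\Lambda$, all the indicators are therefore equal to one. \hfill $\Box$
\medskip

Next, the clock of a species that is not a trap does not run near the corresponding vertex. Fix $\gamma\in(0,p_{\min})$ so small that, for every $i$ with $p_i>p_\ast$, the conclusion of Lemma \ref{ESCAPE} {\em (ii)} holds and $(1+\gamma)h<p_i$.

\begin{Claim}
For every $i$ with $p_i>p_\ast$ and every $\xi>0$, we have
\[
\int_0^\tau b_i\one_{\{H\geq\xi\Lambda,\ p_iy_i\geq(1-\gamma)H\}}dt=o(1).
\]
\label{VERTEX}
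\end{Claim}

\noindent
{\sl Proof:} Let $w=\Lambda/(\gamma N)$. Before $\tau$ we have $b_i\leq\bar re^{H/p_i}\leq\bar rN^{h/p_i}$, and $h<p_i$. The times within distance $w$ of $0$ or $\tau$ thus contribute $o(1)$.

Let $t\in(w,\tau-w)$ be a time at which the indicator equals one. Set $E=H(t)\in[\xi\Lambda,h\Lambda]$ and $u=(1+\frac\gamma2)E/p_i$. We claim that, for $N$ large,
\begin{equation}
B(t+w)-B(t-w)\geq\frac{e^u}{N}.
\label{GAIN}
\end{equation}
Since $e^u\leq N$, we may assume that the left hand side is at most one. Each $Y_j$ then oscillates by at most $1+2\eta\Lambda\leq\gamma E$ on $[t-w,t+w]$. As $E\leq\Lambda$, the map $s\mapsto x(t+s/N)$ is a $\gamma$-path of energy $E$. By Lemma \ref{ESCAPE}, some depth $y_j$ exceeds $(1+\gamma)E/p_i$ at some time in $[t-w,t+w]$.

On the other hand, $y_j(t)\leq E/p_i$. This is clear for $j=i$, and for $j\neq i$ it follows from $p_jy_j(t)\leq\gamma E$ and $\gamma<p_{\min}$. Before $T_N$, the jumps of $y_j$ are at most $\log 2$. Hence there is an interval $[t_1,t_2]\subset[t-w,t+w]$ on which $y_j\geq u$ and such that $|y_j(t_2)-y_j(t_1)|\geq\frac\gamma2E-1$. By the definition of $Y_j$,
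\[
\int_{t_1}^{t_2}|(An)_j|ds\geq\tfrac\gamma2\xi\Lambda-2-2\eta\Lambda\geq 6
\]
for $N$ large. The lower bound in \eqref{CLOCK} gives $B_j(t_2)-B_j(t_1)\geq e^u/N$, which proves \eqref{GAIN}.

At every such time $t$, we therefore have
\[
b_i\leq\bar re^{E/p_i}\leq\bar re^uN^{-\gamma\xi/2}\leq\bar rN^{1-\gamma\xi/2}\big(B(t+w)-B(t-w)\big).
\]
The integral of the last bracket over $(w,\tau-w)$ is at most $2wB(\tau)\leq 2\Lambda^3/(\gamma N)$. The total contribution of these times is thus $O(\Lambda^3N^{-\gamma\xi/2})$. \hfill $\Box$
\medskip

We can now prove \eqref{GOAL}. Choose $\kappa\in(0,1)$ so small that $\kappa+2\kappa^\gamma<\epsilon$, and set
\[
\theta=\tfrac12\gamma p_\ast\kappa,\qquad \xi=\tfrac12p_{\min}\kappa,\qquad Z=\widehat H-p_\ast B.
\]
Call a time $t<\tau$ {\sl exceptional for $j$} if the indicator in Claim \ref{DEEP} equals one, or if $p_j>p_\ast$ and the indicator in Claim \ref{VERTEX} (for the species $j$) equals one. The clock $B_j$ advances by $o(1)$ in total during these times.

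Suppose that $B(t)\geq\kappa\Lambda$, that $p_j>p_\ast$ and that $t$ is not exceptional for $j$. For $N$ large, $H\geq p_{\min}B-\eta\Lambda\geq\xi\Lambda$. Hence $p_jy_j<(1-\gamma)H$, and also $y_j>B-\theta\Lambda$. It follows that
\[
p_jB\leq(1-\gamma)\widehat H+(\eta+\theta)\Lambda\leq(1-\gamma)\widehat H+\gamma p_\ast B,
\]
that is, $(p_j-p_\ast)B\leq(1-\gamma)Z$. Writing $Z_+=\max(Z,0)$, we conclude that
\[
p_j-p_\ast\leq(1-\gamma)\frac{Z_+}{B}
\]
for every $j$, at every time that is not exceptional for $j$ and at which $B\geq\kappa\Lambda$. (The inequality is trivial if $p_j\leq p_\ast$.) Since $\dot Z=\sum_j(p_j-p_\ast)b_j$ and $\dot B=\sum_jb_j$, we obtain, for almost every $t$ such that $B(t)\geq\kappa\Lambda$,
\[
\frac{d}{dt}\big(Z_+B^{\gamma-1}\big)\leq(\kappa\Lambda)^{\gamma-1}\sum_jb_j\one_{\{t\ \text{exceptional for}\ j\}}.
\]
If $B(\tau)>\kappa\Lambda$, we integrate from the time at which $B=\kappa\Lambda$, when $Z_+\leq\kappa\Lambda$. With the bound on $B(\tau)$ in Claim \ref{DEEP}, this gives, for $N$ large,
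\[
Z(\tau)\leq\Big(\frac{B(\tau)}{\kappa\Lambda}\Big)^{1-\gamma}\big(\kappa\Lambda+o(1)\big)\leq 2\kappa^\gamma\Lambda.
\]
If $B(\tau)\leq\kappa\Lambda$, the bound $Z(\tau)\leq 2\kappa^\gamma\Lambda$ is obvious. In both cases,
\[
H(\tau)\leq p_\ast B(\tau)+Z(\tau)+\eta\Lambda\leq\big(p_\ast+\theta+2\kappa^\gamma+o(1)\big)\Lambda<h\Lambda
\]
for $N$ large. This proves \eqref{GOAL}, and Theorem \ref{MAINRES} follows. \hfill $\Box$

\appendix

\section{Proof of Proposition \ref{SELECTION}}\label{A-SELECTION}
Let $q$ be the optimal strategy of $[d]$, let $C$ be its support and let $t_N=(\log N)^2/N$. With the notation of Lemma \ref{SHORT}, we have $\sigma>t_N$ w.h.p., so the species of $C$ keep at least $\delta N=N^{1-o(1)}$ individuals up to time $t_N$. It remains to show that each species $k\notin C$ is extinct at that time.

We first construct a vector $v$ such that
\[
v_k=1,\qquad v_j\leq 0\ \text{on}\ C,\qquad v_j=0\ \text{elsewhere},\qquad (Av)_j\geq c>0\ \text{for all}\ j.
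\]
Let $c=-(Aq)_k=\sum_jq_jA_{jk}>0$. The vector $(c-A_{jk})_{j\in C}$ is orthogonal to $q$, so it lies in the range of $A_C$. Hence there is $v'$, supported in $C$, such that $A(e_k+v')$ equals $c$ on $C$. Since $Aq$ vanishes on $C$ and is negative elsewhere, the vector $v=e_k+v'-Rq$ has the required properties when $R$ is large.

Let $W(n)=n_k\prod_{j\in C}x_j^{v_j}$, so that $W\geq n_k$. Suppose that $n_k\geq 1$ and that $x_j\geq\delta$ on $C$. We expand the factors indexed by $C$ to second order, and we note that the factor $n_k$ is linear. For every reaction $i\to j$, this gives
\[
n_in_j\big(W(n-e_i+e_j)-W(n)\big)=W(n)\big(v_jn_i-v_in_j+O(1/\delta)\big).
\]
Summing over the reactions, we get, for $N$ large,
\[
L_NW=W\big(-n\cdot Av+O(1/\delta)\big)\leq-\tfrac c2NW.
\]
When $n_k=0$, both sides vanish. Consequently,
\[
\Prob\big(n_k(t_N)\geq 1,\ \sigma>t_N\big)\leq W(n(0))\,e^{-\frac c2(\log N)^2},
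\]
which tends to zero because $W(n(0))\leq N^{1+o(1)}$. \hfill $\Box$

\section{Proof of Lemma \ref{SMOOTH}}\label{A-SMOOTH}
We use Nash's method \cite{N58}, which is insensitive to a measure-preserving drift. Take $\sigma$ and $\delta$ as in Lemma \ref{SHORT}, with $q=p$, and let $t_N=\delta/\log N$. Then $\sigma>t_N$ w.h.p. Let $\Omega=\{n\in S_N : H(n)\leq H(0)+1\}$ and $D=d-1$. For $N$ large, we have on $\Omega$
\[
n_j\geq\delta N\geq 2\quad\text{and}\quad N^{-D}\leq\mu(n)\leq\delta^{-d}N^{-D}.
\]
Let $f_t(n)=\Prob(n(t)=n,\ t<\sigma)/\mu(n)$ on $\Omega$, and extend $f_t$ by zero to the lattice $\{n\in\Z^d : \sum_jn_j=N\}$. Below, the norms refer to the counting measure on this lattice.

The weight $n_in_j\mu(n)=N\prod_{k\neq i,j}n_k^{-1}$ is constant along the direction $e_i-e_j$, and it is at least $N^{2-D}$. The forward equation on $\Omega$ therefore reads
\[
\partial_tf_t(n)=\sum_{i,j}r_{ij}n_in_j\nabla_{ij}f_t(n),\quad\text{where}\quad \nabla_{ij}f(n)=f(n+e_i-e_j)-f(n).
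\]
Let $F(t)=\sum_nf_t(n)^2\mu(n)$. Along each line of direction $e_i-e_j$, we have $2\sum f\nabla_{ij}f=-\sum(\nabla_{ij}f)^2$. Hence
\[
F'(t)\leq-N^{2-D}\sum_{i,j}r_{ij}\|\nabla_{ij}f_t\|_2^2.
\]
The vectors $e_i-e_j$ associated with a spanning tree of the network form a basis of the lattice $\{n\in\Z^d : \sum_jn_j=0\}$, which is thereby identified with $\Z^D$. Nash's inequality on $\Z^D$ states that, for finitely supported $f$,
\[
\|\nabla f\|_2^2\geq c\,\|f\|_2^{2+4/D}\|f\|_1^{-4/D},
\]
where $c>0$ only depends on $D$. (It follows from Plancherel's formula by separating low and high frequencies.) Here $\|f_t\|_1\leq N^D$ and $\|f_t\|_2^2\geq\delta^dN^DF(t)$. The powers of $N$ cancel, and we get
\[
F'\leq-c'\delta^{d(1+2/D)}F^{1+2/D},
\]
where $c'>0$ only depends on the rates. Integration gives
\[
F(t_N)\leq\big(\tfrac{2c'}{D}\delta^{d(1+2/D)}t_N\big)^{-D/2}=:F_N=N^{o(1)}.
\]
Let $G_N$ be the event that $\sigma>t_N$ and $f_{t_N}(n(t_N))\leq F_N\log N$. By Markov's inequality, its complement has probability at most $\Prob(\sigma\leq t_N)+1/\log N$. The lemma follows with $K_N=2F_N\log N$. \hfill $\Box$

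\section{Proof of Proposition \ref{COUNTER}}\label{A-COUNTER}
One checks directly that $Ap=0$. All off-diagonal entries of $A$ are non-zero, and the principal Pfaffians of order four have absolute values $9\lambda$, $6\lambda$ or $3\lambda$. So $A$ is non-degenerate.

Let $\bar n=n_3+n_4+n_5$. The triple $(n_1,n_2,\bar n)$ is itself a three-species network, with a coexistence equilibrium and with rates that do not depend on $\lambda$. Let $\epsilon>0$. By Lemma \ref{SHORT}, there is $t_1>0$, independent of $\lambda$ and of $N$ large, such that this triple suffers no extinction before $t_1$ with probability at least $1-\epsilon$. It is therefore enough to prove that $\E T_N\leq 120/\lambda$. Indeed, this gives $\Prob(\iota_N\in\{3,4,5\})\geq 1-\epsilon-120/(\lambda t_1)$.

Consider the function $g=(n_3n_4n_5)^{1/3}/\bar n\in[0,\frac13]$, and let $n\in S_N^+$. This is a concave function of the vector $(n_3,n_4,n_5)/\bar n$. When the group $\{3,4,5\}$ gains or loses an individual, the species of this individual is $j$ with probability $n_j/\bar n$, so the mean of that vector is unchanged. By Jensen's inequality, these reactions give a non-positive contribution to $L_Ng$.

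Within the group, write $j'$ for the successor of $j$ in the cycle $(3,4,5)$. The reaction $j\to j'$ multiplies $g$ by $(1+s_j)^{1/3}$, where $s_j=(n_j-n_{j'}-1)/(n_jn_{j'})\in[-1,1]$. Using $(1+s)^{1/3}\leq 1+\frac s3-\frac{s^2}{30}$ on $[-1,1]$, we obtain
\[
L_Ng\leq-\lambda g\Big(1+\frac1{30}\sum_{j=3}^5\frac{(n_j-n_{j'}-1)^2}{n_jn_{j'}}\Big).
\]
Let $n_-$ and $n_+$ be the smallest and the largest of $n_3,n_4,n_5$. If $n_+\geq 4n_-$, the term of the sum that involves both of them is at least $n_+/(4n_-)$. In all cases, the bracket is thus at least $n_+/(120n_-)$. Since $g\geq n_-/(3n_+)$, we conclude that $L_Ng\leq-\lambda/360$ on $S_N^+$. Dynkin's formula then gives $\E T_N\leq 120/\lambda$. \hfill $\Box$

\end{document}
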